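\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\N}{\mathbf N}
\newcommand{\M}{\mathcal M}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\sH}{\mathsf H}
\newcommand{\sC}{\mathsf C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\vs}{\varsigma}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\operatorname{SL}}
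\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\conv}{\operatorname{conv}}

\title{The exact range of functoriality for Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all maps $H\to G$ of complex reductive groups, and all representations $\N$ of $G$, for which the Coulomb branch of $(H,\N)$ is the Hamiltonian reduction of the Coulomb branch of $(G,\N)$ introduced by Gannon and Webster. They proved this formula for gluable maps and expected it to hold always. We show that it already fails for the maximal torus of $\SL_2$, and we replace gluability by a necessary and sufficient condition on roots and weights.

The condition is always met once a single mass parameter is turned on. For a dismemberment of an arbitrary quiver, it says that the loops at each vertex of dimension at least two lift to edges with a common endpoint.
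\end{abstract}

\maketitle

\section{Introduction}

Braverman, Finkelberg and Nakajima \cite{BFN} attach an affine variety $\M(G,\N)$, the Coulomb branch, to a connected complex reductive group $G$ and a finite-dimensional representation $\N$. Given a homomorphism $\vs\colon H\to G$ of such groups, Gannon and Webster \cite[Theorem 1.1]{GW} construct $\M(H,\N)$ from $\M(G,\N)$ by a Hamiltonian reduction, provided that $\vs$ is \emph{gluable}. They suggest that this proviso can be dropped \cite[Remark 1.3]{GW}. Our main result, Theorem \ref{thm:main}, says exactly when their formula is true. It has three consequences:
\begin{enumerate}
\item The formula is false in general, and the reduction need not even be of finite type (Proposition \ref{prop:examples}).
\item With one mass parameter, it is true for every $\vs$ and every $\N$ (Corollary \ref{cor:mass}).
\item We can list the dismemberments of an arbitrary quiver for which it holds (Corollary \ref{cor:quiver}).
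\end{enumerate}

\subsection{A criterion for functoriality}
Put $\fc_G=\fg/\!/G$ and $\M(G)=\M(G,0)$. Then $\M(G)$ is a commutative group scheme over $\fc_G$ acting on $\M(G,\N)$, and $\vs$ induces a homomorphism $\M(G)\times_{\fc_G}\fc_H\to\M(H)$. As in \cite{GW}, the \emph{balanced product}
\[\B(\vs,\N)=\M(H)\times^{\M(G)}_{\fc_G}\M(G,\N)\]
is the spectrum of the ring of functions $F$ on the scheme $\M(H)\times_{\fc_G}\M(G,\N)$ such that $F(aj,x)=F(a,jx)$ on the scheme $\M(H)\times_{\fc_G}\M(G)\times_{\fc_G}\M(G,\N)$. For arbitrary $\vs$ and $\N$ we construct in Section \ref{sec:morphism} an $\M(H)$-equivariant morphism over $\fc_H$,
\begin{equation}\label{eq:f}
f\colon\B(\vs,\N)\longrightarrow\M(H,\N).
\end{equation}

Choose maximal tori with $\vs(T_H)\subseteq T_G$ and put $\fa=\Lie T_H$. For a subspace $\fs\subseteq\fa$, let $H^\fs$ and $G^\fs$ be the centralizers of $\fs$ and of $\vs(\fs)$, and let $\N^\fs$ be the subspace annihilated by $\fs$. Weights are weights of $T_G$, and are counted with multiplicity.

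\begin{Definition}\label{def:adm}
The map $\vs$ is \emph{admissible} for $\N$ if the following three conditions hold.
\begin{enumerate}
\item[(A)] The derived subgroup of $G^\fa$ acts trivially on $\N^\fa$.
\item[(B)] If $\fs\subset\fa$ is a hyperplane which is not the kernel of a root of $H$, then no cocharacter of $T_H$ has both a positive and a negative weight on the same irreducible $G^\fs$-summand of $\N^\fs$.
\item[(C)] If $\fs=\ker\beta$ for a root $\beta$ of $H$, and $h=\vs\circ\beta^\vee$, then at least one of the following is true, where $\chi$ runs over the weights of $\N^\fs$:
\begin{enumerate}
\item[(C1)] $\sum_\chi|\chi(h)|\le2$;
\item[(C2)] there is a decomposition into ideals $\fg^\fs=\fg_1\oplus\fg_2$ with $\fg_1\cong\mathfrak{sl}_2$ such that the components of $h=h_1+h_2$ satisfy $|\chi(h_2)|\le|\chi(h_1)|$ for all $\chi$.
\end{enumerate}
\end{enumerate}
\end{Definition}

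Condition (B) is empty unless $\fs$ is the kernel of a weight of $\N$, so only finitely many hyperplanes need to be examined.

\begin{Theorem}\label{thm:main}
For any $\vs\colon H\to G$ and any representation $\N$ of $G$, the following are equivalent:
\begin{enumerate}
\item The morphism \eqref{eq:f} is an isomorphism.
\item There exists an $\M(H)$-equivariant isomorphism $\B(\vs,\N)\cong\M(H,\N)$ over $\fc_H$.
\item The map $\vs$ is admissible for $\N$.
\end{enumerate}
\end{Theorem}

Gluability forbids any two weights which have proportional restrictions to $T_H$ and opposite signs on some cocharacter of $T_G$ \cite[Definition 2.6]{GW}. It implies (A), as one sees from the pair $\chi,s_\alpha\chi$ for a weight $\chi$ of $\N^\fa$ and a root $\alpha$ of $G^\fa$. It also implies (B), and it forces the sum in (C1) to vanish. Thus Theorem \ref{thm:main} contains \cite[Theorem 1.1]{GW}. When admissibility fails, the two sides of \eqref{eq:f} can differ even as abstract schemes:

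\begin{Proposition}\label{prop:examples}
Let $G=\SL_2$, with maximal torus $T$.
\begin{enumerate}
\item For $H=\{1\}$ and $\N=\C^2$, the balanced product consists of two points, while $\M(H,\N)$ is one point.
\item For $H=T$ and $\N=\C^2$, the balanced product is $\mathbb A^1\times\Gm$, while $\M(H,\N)$ is a singular quadric cone.
\item For $H=T$ and $\N=\mathfrak{sl}_2$, the balanced product is not noetherian.
\end{enumerate}
\end{Proposition}

There is nevertheless a form of functoriality with no hypothesis. Let $\tM(G,\N)\to\mathbb A^1$ be the deformation of $\M(G,\N)$ given by the scaling action of $\Gm$ on $\N$. This is the massive Coulomb branch used by Teleman \cite{T}.

\begin{Corollary}\label{cor:mass}
For every $\vs$ and every $\N$ there is a canonical $\M(H)$-equivariant isomorphism
\[\M(H)\times^{\M(G)}_{\fc_G}\tM(G,\N)\xrightarrow{\ \sim\ }\tM(H,\N)\]
over $\fc_H\times\mathbb A^1$. In particular, $\M(H,\N)$ is the fiber of the left side over $0\in\mathbb A^1$.
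\end{Corollary}

So admissibility is the condition under which forming the balanced product commutes with setting the mass to zero.

\begin{Remark}
Webster \cite{W} has announced an extension of the results of \cite{GW} to arbitrary homomorphisms. We use nothing from that paper, and we have not compared its precise formulation with ours. Proposition \ref{prop:examples} shows that such an extension cannot consist of simply deleting the gluability hypothesis from \cite[Theorem 1.1]{GW}. Our positive statements may overlap with those of \cite{W}; what we claim as new is the failure of the formula and the determination of its exact range. In another direction, Ginzburg \cite[\S2]{G} proves a functoriality theorem for the derived Satake equivalence which holds for every $H\to G$. It uses a derived reduction by the dual group $G^\vee$, a different operation from the one studied here.
\end{Remark}

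Our proof does not glue charts. We express \eqref{eq:f} through a complex of free modules and test exactness in codimension one, in the manner of \cite[Theorem 5.26]{BFN}. Localization then leads to three questions in nonequivariant homology, whose answers are (A), (B) and (C). The necessity of (C) comes from a convexity argument for the exponent in the monopole formula of \cite{CHZ}. Appendix \ref{app:K} gives the criterion for $K$-theoretic Coulomb branches.

\subsection{Dismemberments of arbitrary quivers}
A dismemberment $\pi\colon\check Q\to Q$ of a quiver keeps the edges and splits each vertex into one or more vertices \cite[Definition 1.4]{GW}. A dimension vector $(n_i)$ for $Q$ gives one for $\check Q$. The two quivers have the same representation space $\N$, and their gauge groups are related by the diagonal embedding
\[\vs\colon H=\prod_{i\in Q_0}\GL_{n_i}\longrightarrow G=\prod_{j\in\check Q_0}\GL_{n_{\pi(j)}}.\]

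\begin{Corollary}\label{cor:quiver}
For a dismemberment, \eqref{eq:f} is an isomorphism if and only if, for every vertex $i$ with $n_i\ge2$, some vertex of $\check Q$ is an endpoint of the lift of every loop at $i$.
\end{Corollary}

In \cite[Corollary 1.5]{GW} the isomorphism is obtained when $Q$ has no loops and parallel edges remain parallel. By Corollary \ref{cor:quiver}, the second assumption is not needed, and the legs of a comet-shaped quiver can be cut off however many loops it has. On the other hand, the decomposition into single edges proposed in \cite[Remark 1.6]{GW} is valid exactly when each vertex of dimension at least two carries at most one loop.

\section{Proof of the criterion}

We allow flavor symmetry, as in \cite[\S2]{GW}. Thus $G$ is a normal subgroup of a connected reductive group $\tilde G$, the quotient is a torus, and $\N$ is a representation of $\tilde G$. We write $\tM(G,\N)\to\fc_{\tilde G}$ for the deformed Coulomb branch. Let $H\subseteq\tilde H$ be another such pair, and let $\vs\colon\tilde H\to\tilde G$ carry $H$ into $G$. Choose maximal tori $A\subseteq\tilde H$ and $\tilde T\subseteq\tilde G$ with $\vs(A)\subseteq\tilde T$, and put
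\[\fa=\Lie A,\qquad S=\C[\fa],\qquad T_H=A\cap H,\qquad T_G=\tilde T\cap G.\]
Definition \ref{def:adm} makes sense as it stands, with centralizers still taken in $H$ and $G$. We prove the following, of which Theorem \ref{thm:main} is the case $\tilde H=H$, $\tilde G=G$.

\begin{Theorem}\label{thm:pairs}
Theorem \ref{thm:main} holds with $\tM$, $\fc_{\tilde H}$, $\fc_{\tilde G}$ in place of $\M$, $\fc_H$, $\fc_G$.
\end{Theorem}

\subsection{Homology of the BFN space}\label{sec:recall}
Homology always means Borel--Moore homology with complex coefficients. Let $W$ be the Weyl group of $G$, let $\Gr^\mu\subseteq\Gr_G$ be the $G[[t]]$-orbit of $t^\mu$, and let
\[\R=\R_{G,\N}=\{(gG[[t]],n)\in\Gr_G\times\N[[t]]\mid n\in g\N[[t]]\}.\]
Write $\R_Y$ for the part over a locally closed subvariety $Y\subseteq\Gr_G$ of finite type. Its homology is that of the quotient by $t^d\N[[t]]$ for $d\gg0$, and the homology of $\R$ is the direct limit over closed $Y$. We give a cycle of complex dimension $k$ in this quotient the \emph{degree} $d\dim\N-k$, so that weights have degree one. By definition, $\C[\tM(G,\N)]=H^{\tilde G}_*(\R)$.

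The fibers of $\R$ over $\Gr^\mu$ are linear subspaces of $\N[[t]]$ of codimension
\[c(\mu)=\sum_\chi\max(\chi(\mu),0),\]
where $\chi$ runs over the weights of $\N$. On real coweights, $c$ is convex, positively homogeneous and $W$-invariant. If $c$ takes the same value on all orbits meeting $Y$, then $\R_Y\to Y$ is a vector bundle.

In particular, $\R$ is paved by affine spaces lying over the Iwahori orbits. Hence, for any torus $T'$ mapping to $\tilde T$, the module $H^{T'}_*(\R)$ is free over $H^*_{T'}(\mathrm{pt})$, commutes with change of $T'$, and satisfies the K\"unneth formula. The same holds over any locally closed union of orbits, and closed inclusions of such unions are injective on homology. By \cite[Lemma 5.3]{BFN},
\begin{equation}\label{eq:basechange}
H^{T'}_*(\R)=\C[\Lie T']\otimes_{\C[\fc_{\tilde G}]}\C[\tM(G,\N)].
\end{equation}

We write $\sH(G,\N)$ for the nonequivariant homology of $\R$, and $\sH_{\le\mu}(G,\N)$ for the subspace coming from $\overline{\Gr^\mu}$. This subspace has a filtration with one piece for each orbit $\Gr^\nu\subseteq\overline{\Gr^\mu}$. For dominant $\nu$, the orbit has dimension $\langle2\rho,\nu\rangle$ and is an affine bundle over a flag variety $G/P_\nu$. So the corresponding piece is a copy of $H^*(G/P_\nu)$ occupying the degrees
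\begin{equation}\label{eq:degrees}
\Delta(\nu),\ \Delta(\nu)+1,\ \dots,\ \Delta(\nu)+\dim G/P_\nu,\qquad\text{where }\Delta(\nu)=c(\nu)-\langle2\rho,\nu\rangle.
\end{equation}

Let $r^\mu$ be the fundamental class of the fiber over $t^\mu$; when $\N=0$ we call it $e^\mu$. By the localization theorem, the $r^\mu$ form a basis of $H^{\tilde T}_*(\R)$ over the fraction field of $H^*_{\tilde T}(\mathrm{pt})$. By \cite[Theorem 4.1 and Lemma 5.17]{BFN},
\begin{equation}\label{eq:product}
r^\mu r^\nu=\prod_\chi\chi^{d(\chi(\mu),\chi(\nu))}\,r^{\mu+\nu},\qquad
d(k,l)=\begin{cases}\min(|k|,|l|)&kl<0,\\0&kl\ge0.\end{cases}
\end{equation}

Finally, $\R$ is closed in the two vector bundles over $\Gr_G$ with fibers $\N[[t]]$ and $g\N[[t]]$. Pushforward followed by the Thom isomorphism gives two maps $z_+,z_-$ from the homology of $\R$ to that of $\Gr_G$, with
\begin{equation}\label{eq:z}
z_\pm(r^\mu)=\prod_\chi\chi^{\max(\pm\chi(\mu),0)}\,e^\mu.
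\end{equation}
These are the two charts of \cite{T,GW}. They are $W$-equivariant, they are algebra homomorphisms by \eqref{eq:product}, and $z_+$ preserves degrees.

\subsection{The comparison morphism}\label{sec:morphism}
A homomorphism $\varphi\colon G_1\to G_2$ and a representation $\N$ of $G_2$ give an ind-proper map $\R_{G_1,\N}\to\R_{G_2,\N}$, namely the base change of $\Gr_{G_1}\to\Gr_{G_2}$. The pushforward satisfies $\varphi_*r^\mu=r^{\varphi\mu}$. By freeness, identities between equivariant maps can be checked on the $r^\mu$. So \eqref{eq:product} and \eqref{eq:z} show that $\varphi_*$ is an algebra homomorphism commuting with $z_\pm$.

All the structure entering the balanced product is of this kind. The homomorphism $\tM(G)\times_{\fc_{\tilde G}}\fc_{\tilde H}\to\tM(H)$ is dual to $\vs_*$. The action of $\tM(G)$ on $\tM(G,\N)$ is dual to the pushforward $\delta$ along $\R\to\Gr_G\times\R$, the map induced by the diagonal $G\to G\times G$ \cite[\S A.1]{GW}. Thus $\delta(r^\mu)=e^\mu\otimes r^\mu$, and $z_\pm$ are maps of comodules. The counit $\epsilon$ is pushforward to a point, so $\epsilon(e^\mu)=1$.

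Consider the homomorphisms
\[H\longrightarrow H\times G\rightrightarrows H\times G\times G,\qquad x\mapsto(x,\vs x),\qquad (x,g)\mapsto(x,\vs x,g),\ (x,g,g),\]
where each group acts on $\N$ through its last factor. The two composites agree, so we obtain a complex of free $S$-modules
\begin{equation}\label{eq:complex}
0\longrightarrow H^A_*(\R_{H,\N})\xrightarrow{\ \gamma\ }H^A_*(\Gr_H\times\R_{G,\N})\xrightarrow{\ D\ }H^A_*(\Gr_H\times\Gr_G\times\R_{G,\N}),
\end{equation}
in which $D$ is the difference of two pushforwards and $\gamma(r^\lambda)=e^\lambda\otimes r^{\vs\lambda}$.

By \eqref{eq:basechange} and the K\"unneth formula, $\ker D$ is the ring of functions on the base change of the balanced product along the faithfully flat map $\fa\to\fc_{\tilde H}$. The map $\gamma$ respects products, the coaction of $H^A_*(\Gr_H)$, and the action of the Weyl group of $H$. It therefore descends to an equivariant morphism, and this is our $f$. Since $\vs_*$ commutes with $z_\pm$, it is the morphism of \cite{GW} when $\vs$ is gluable. By faithful flatness, \emph{$f$ is an isomorphism if and only if \eqref{eq:complex} is exact}.

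We write $\sC(\vs,\N)$ for the nonequivariant version of \eqref{eq:complex}, and keep the names $\gamma$ and $D$ for its maps.

\subsection{Reduction to codimension one}
For a subspace $\fs\subseteq\fa$, let $\vs^\fs\colon H^\fs\to G^\fs$ be the restriction of $\vs$. For $\xi\in\fa$, a superscript $\xi$ stands for $\C\xi$.

\begin{Lemma}\label{lem:fiber}
The fiber of \eqref{eq:complex} at $\xi\in\fa$ is isomorphic to $\sC(\vs^\xi,\N^\xi)$.
\end{Lemma}

\begin{proof}
Let $Z\subseteq A$ be the smallest subtorus with $\xi\in\Lie Z$, and let $\N'$ be the $Z$-stable complement of $\N^\xi$. For $K$ equal to $H$, $H\times G$ or $H\times G\times G$, we have closed embeddings
\[\R_{K,\N}\hookleftarrow\R_{K^\xi,\N}\hookrightarrow\R_{K^\xi,\N^\xi}\times\N'[[t]].\]
The $Z$-fixed locus of $\Gr_K$ is $\Gr_{K^\xi}$, so all three spaces have the same $Z$-fixed locus. By the localization theorem, both pushforwards become isomorphisms after localizing at $\xi$. Since $Z$ acts trivially on $\R_{K^\xi,\N^\xi}$, the homology of the third space is
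\[H^A_*(\R_{K^\xi,\N^\xi})=S\otimes_{\C[\Lie(A/Z)]}H^{A/Z}_*(\R_{K^\xi,\N^\xi}).\]
As $\xi$ maps to $0\in\Lie(A/Z)$, the fiber of this module at $\xi$ is $\sH(K^\xi,\N^\xi)$. Each of these identifications commutes with the pushforwards defining $\gamma$ and $D$.
\end{proof}

\begin{Proposition}\label{prop:codim}
The complex \eqref{eq:complex} is exact over $\Frac S$ if and only if $\sC(\vs^\fa,\N^\fa)$ is exact. It is exact over $S$ if and only if, in addition, the map $\gamma$ of $\sC(\vs^\fs,\N^\fs)$ is injective for every hyperplane $\fs\subset\fa$.
\end{Proposition}

\begin{proof}
First, \eqref{eq:complex} is exact if and only if it is exact over $\Frac S$ and $\gamma$ is injective modulo every irreducible $p\in S$. Indeed, suppose it is exact and $\gamma(a)=pb$. Then $Db=0$, so $b=\gamma(a')$ and $a=pa'$. Conversely, if $Db=0$ then generic exactness gives $sb=\gamma(a)$ with $s\ne0$, and we can cancel the prime factors of $s$ one at a time. By freeness, injectivity modulo $p$ can be tested over the function field of $\{p=0\}$.

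Now let $V\subseteq\fa$ be closed and irreducible, with linear span $\fs$. Our modules have countable bases. So $V$ and the matrices of $\gamma$ and $D$ are defined over a countable algebraically closed subfield $k\subset\C$. Choose $\xi\in V(\C)$ generic over $k$. The specializations of \eqref{eq:complex} to $\C(V)$ and to $\xi$ arise by field extension from a single complex over $k(V)$, so they are exact in the same places. A root or weight vanishes at $\xi$ exactly when it vanishes on $\fs$. By Lemma \ref{lem:fiber}, the fiber at $\xi$ is therefore $\sC(\vs^\fs,\N^\fs)$. Apply this to $V=\fa$ and to all irreducible hypersurfaces; the span of a hypersurface is either a hyperplane or $\fa$.
\end{proof}

The next three subsections analyze the complexes that have appeared. They concern only $\sC(\vs,\N)$, so flavor plays no role in them.

\subsection{The generic fiber}

\begin{Proposition}\label{prop:A}
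Suppose $H$ is a torus which maps to the center of $G$ and acts trivially on $\N$. Then $\sC(\vs,\N)$ is exact if and only if $[G,G]$ acts trivially on $\N$.
\end{Proposition}

\begin{proof}
The $r^\lambda$ and the $e^\lambda$, for $\lambda\in X_*(H)$, are bases of $\sH(H,\N)$ and $\sH(H,0)$. We have
\[\ker D=\bigoplus_\lambda e^\lambda\otimes P_\lambda,\qquad P_\lambda=\{a\in\sH(G,\N)\mid\delta a=e^{\vs\lambda}\otimes a\}.\]
So the complex is exact if and only if $r^{\vs\lambda}$ is a basis of $P_\lambda$ for every $\lambda$.

If $[G,G]$ acts trivially, then $c$ is constant on each component of $\Gr_G$. The Thom isomorphism identifies the comodule $\sH(G,\N)$ with $\sH(G,0)$ and sends $r^\mu$ to $e^\mu\neq0$. Applying $\epsilon$ to the second factor of $\delta a=e^{\vs\lambda}\otimes a$ gives $a=\epsilon(a)e^{\vs\lambda}$, as required.

Otherwise there is a dominant coroot $\mu$ with $c(\mu)>0$. Consider the degree-preserving map of comodules
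\[z_+\colon\sH_{\le\mu}(G,\N)\longrightarrow\sH_{\le\mu}(G,0).\]
The two spaces have the same finite dimension. By \eqref{eq:degrees}, the sums of the degrees of homogeneous bases differ by $\sum_{\nu}|W\nu|\,c(\nu)>0$, where $\nu$ runs over dominant coweights $\le\mu$. So $z_+$ is not an isomorphism, and its kernel is a nonzero graded subcomodule. Let $a\ne0$ be a homogeneous element of the kernel of maximal degree. The space $\sH_{\le\mu}(G,0)$ lies in degrees $\le0$, and $e^0$ spans its part of degree zero. Hence $\delta a=e^0\otimes a$, that is, $a\in P_0$. Since $z_+(r^0)\ne0$, the element $a$ is not a multiple of $r^0$.
\end{proof}

\subsection{Tori}

\begin{Proposition}\label{prop:B}
Suppose $H$ is a torus. The map $\gamma$ of $\sC(\vs,\N)$ is injective if and only if no cocharacter of $H$ has both a positive and a negative weight on the same irreducible $G$-summand of $\N$.
\end{Proposition}

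\begin{proof}
Since $\gamma(r^\lambda)=e^\lambda\otimes r^{\vs\lambda}$, injectivity means that $r^\mu\ne0$ in $\sH(G,\N)$ for all $\mu\in\vs X_*(H)$.

Suppose such a $\mu$ has weights of both signs on an irreducible summand. The weights of that summand lie in the convex hull of its extreme weights. So $\chi(\mu)>0>\chi(\sigma\mu)$ for some extreme weight $\chi$ and some $\sigma\in W$. The connected group $G$ acts trivially on $\sH(G,\N)$, which gives $r^{\sigma\mu}=r^\mu$ there. Setting the equivariant parameters to zero in \eqref{eq:product}, we find
\[r^{2\mu}=r^\mu r^\mu=r^\mu r^{\sigma\mu}=0.\]

Suppose instead that $\N=\N_+\oplus\N_-$ as a $G$-module, where $\mu$ has weights $\ge0$ on $\N_+$ and $\le0$ on $\N_-$. The same inequalities hold for every $\nu\in\conv(W\mu)$. So on this polytope $c(\nu)$ is the trace of $\nu$ on $\N_+$, which is constant. Therefore $\R$ is a vector bundle over the projective variety $\overline{\Gr^\mu}$. The Thom isomorphism takes $r^\mu$ to the class of a point, which is nonzero.
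\end{proof}

\subsection{Semisimple rank one}
We begin with the computation responsible for (C1).

\begin{Lemma}\label{lem:SL2}
Let $H=\SL_2$, with maximal torus $T$ and root $\beta=2w$, and let $\N=\C^2$. Then $E=r^{\beta^\vee}/w$ is a unit of $H^T_*(\R_{H,\N})$, and
\[(z_+,z_-)\colon\sH(H,\N)\longrightarrow\sH(H,0)\times\sH(H,0)\]
is an isomorphism.
\end{Lemma}

\begin{proof}
Let $L\cong\mathbb A^1$ be the fiber of $\Gr^{\beta^\vee}\to\mathbb P^1$ through $t^{\beta^\vee}$. The torus acts on $L$ by $\beta$, and $\overline L=L\cup\{t^0\}$ is a projective line. The closure of $\R_L$ has degree zero, so by localization its class is $r^{\beta^\vee}/2w$ plus a constant. Thus $E$ lies in $H^T_*(\R_{H,\N})$. So does its Weyl conjugate $-r^{-\beta^\vee}/w$, which is inverse to $E$ by \eqref{eq:product}.

Using \eqref{eq:basechange}, write $E=y+wx$ and $e^{\beta^\vee}=y_0+wx_0$ with Weyl invariant $x,y,x_0,y_0$. By \eqref{eq:z} we have $z_\pm(E)=\pm e^{\beta^\vee}$, so $z_\pm(y)=\pm y_0$ and $z_\pm(x)=\pm x_0$. Localization on $\overline L$ gives $e^{\beta^\vee}=1+2w[\overline L]$. Hence $y_0$ and $x_0$ specialize at $w=0$ to $1$ and $u=2[\overline L]\neq0$. The ring $\sH(H,0)=H_*(\Omega\, \mathrm{SU}(2))$ is the polynomial ring $\C[u]$. The image of $(z_+,z_-)$ is a subalgebra containing $(1,-1)$ and $(u,-u)$, so the map is surjective.

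Here both $z_\pm$ preserve degrees, and $\Delta(n\beta^\vee)=-n$ for $(H,\N)$. By \eqref{eq:degrees}, source and target have dimension two in each degree $\le0$ and vanish in positive degrees. So the map is bijective.
\end{proof}

\begin{Proposition}\label{prop:C}
Suppose $H$ has semisimple rank one, with positive root $\beta$, and that its connected center maps to the center of $G$ and acts trivially on $\N$. Put $h=\vs\circ\beta^\vee$. The map $\gamma$ of $\sC(\vs,\N)$ is injective if and only if (C1) or (C2) holds for $\fg$ and $\N$.
\end{Proposition}

Put $m=c(h)$. Since $h$ has trace zero on $\N$, we have $2m=\sum_\chi|\chi(h)|$, and (C1) says that $m\le1$.

\begin{proof}[Proof of sufficiency]
Assume (C1). Checking equivariantly on the $r^\lambda$ gives $(1\otimes\epsilon z_\pm)\circ\gamma=z_\pm$. So it is enough that $(z_+,z_-)$ be injective on $\sH(H,\N)$. If $m=0$, then $H$ acts trivially on $\N$ and $z_+$ is an isomorphism. If $m=1$, then $\N$ is the sum of $\C^2$ and a trivial representation of $H$. In this case $H$ is the direct product of $\SL_2$ and its connected center, because $-1\in\SL_2$ acts nontrivially on $\N$. Lemma \ref{lem:SL2} and the K\"unneth formula now apply.

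Assume (C2). If $h_1=0$ then $m=0$, so suppose $h_1\ne0$. Let $q\colon G\to\PGL_2$ be the adjoint action on $\fg_1$. Then $q\vs$ is the adjoint quotient of $H$, so it maps each orbit $\Gr_H^\lambda$ isomorphically onto an orbit $O_\lambda\subseteq\Gr_{\PGL_2}$. Fix a dominant $\lambda$ and write $\mu=\vs\lambda=nh+\zeta$, where $n=\beta(\lambda)/2$ and $\zeta$ is central and acts trivially on $\N$. The variety
\[Y=\overline{\Gr_G^\mu}\cap q^{-1}(O_\lambda)\]
is open in $\overline{\Gr^\mu_G}$ and proper over $O_\lambda$. Its preimage in $\overline{\Gr^\lambda_H}$ is $\Gr^\lambda_H$.

We claim that $\R_Y\to Y$ is a vector bundle. Let $W_2$ be the Weyl group of $\fg_2$. Each orbit in $Y$ contains a point $t^\nu$ with $\nu=nh_1+\nu_2+\zeta$ and $\nu_2\in\conv(W_2\cdot nh_2)$. The group $W_2$ fixes $h_1$ and permutes the weights, so (C2) gives $|\chi(\nu_2)|\le n|\chi(h_1)|$ for all $\chi$. Therefore
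\[c(\nu)=\sum_{\chi(h_1)>0}\chi(\nu).\]
The right side is a $W_2$-invariant linear form in $\nu$, so it does not depend on $\nu_2$. This proves the claim.

The map $\Gr_H^\lambda\to Y$ is a section of the proper map $Y\to O_\lambda\cong\Gr^\lambda_H$, so it is injective on homology. By the Thom isomorphism, so is $(\R_{H,\N})_{\Gr_H^\lambda}\to\R_Y$.

Now let $a\in\sH(H,\N)$ be nonzero and supported over one component of $\Gr_H$. The orbits in that component are totally ordered, so there is a least $\lambda$ with $a\in\sH_{\le\lambda}(H,\N)$. The restriction of $a$ over $\Gr^\lambda_H$ is nonzero. Hence $\vs_*a\in\sH_{\le\mu}(G,\N)$ has nonzero restriction over $Y$. Since $(\epsilon\otimes1)\circ\gamma=\vs_*$, we get $\gamma(a)\ne0$. Finally, $\gamma$ sends different components of $\Gr_H$ to different direct summands of $\sH(H,0)\otimes\sH(G,\N)$, so it is injective.
\end{proof}

\begin{proof}[Proof of necessity]
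Suppose that $m\ge2$ and that $\gamma$ is injective. We must prove (C2). Recall that $\gamma$ is the pushforward for $H\to\hat G=H\times G$. In this proof, $W$, $\rho$, $\Delta$ and the simple roots $\alpha_i$ refer to $\hat G$, with positive roots chosen so that $\hat h=(\beta^\vee,h)$ is dominant. Since $\hat h$ factors through $\SL_2$, it lies in the coroot lattice. Thus $\hat h=\sum_ik_i\alpha_i^\vee$ with $k_i\in\mathbb Z_{\ge0}$. Consider the polytope
\[\Pi=\Big\{\nu\text{ a dominant real coweight}\ \Big|\ \hat h-\nu\in\textstyle\sum_i\mathbb R_{\ge0}\alpha_i^\vee\Big\}.\]

\emph{Step 1: some nonzero vertex $v$ of $\Pi$ has $\Delta(v)\ge m-2$.}
Suppose not. For every $n$, the map $\gamma$ is a degree-preserving injection
\[\sH_{\le n\beta^\vee}(H,\N)\hookrightarrow\sH_{\le n\hat h}(\hat G,\N).\]
By \eqref{eq:degrees}, the source has linearly independent elements of degrees $k(m-2)$ for $k=0,\dots,n$. The pieces of the target are indexed by coweights $\nu\in n\Pi$, and lie in degrees at most $\Delta(\nu)+b$, where $b$ is the number of positive roots of $\hat G$. The function $\Delta$ is convex and positively homogeneous on the dominant cone.

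If $m\ge3$, then $\Delta<m-2$ at all vertices, including $0$. So $\max_\Pi\Delta<m-2$, which contradicts $n(m-2)\le n\max_\Pi\Delta+b$ for large $n$. If $m=2$, then $\Delta$ is negative at all nonzero vertices. So there is $\eta>0$ with $\Delta(\nu)\le-\eta\|\nu\|$ on the cone spanned by $\Pi$. The degree zero part of the target then has dimension bounded independently of $n$, while that of the source has dimension at least $n+1$. This is again a contradiction.

\emph{Step 2: the shape of $v$.}
We recall the description of the vertices of $\Pi$ (see \cite{BJK}). Write $v=\hat h-\sum_{i\in I}a_i\alpha_i^\vee$ with all $a_i>0$. Then $\alpha_i(v)=0$ for all $i\in I$. Indeed, suppose $\alpha_j(v)>0$ with $j\in I$. Choose $\omega$ in the span of $\{\alpha_i^\vee\}_{i\in I}$ with $\alpha_i(\omega)=\delta_{ij}$ for $i\in I$. For $l\notin I$, either $\alpha_l(\omega)=0$, or $l$ is adjacent to $I$ in the Dynkin diagram and then $\alpha_l(v)>0$. So $v\pm\tau\omega\in\Pi$ for small $\tau$, which is impossible at a vertex.

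Thus $v$ is the average of $\hat h$ over the parabolic subgroup $W_I$. In particular, $c(v)\le c(\hat h)=m$.

\emph{Step 3: finding the ideal.}
Let $2\rho_I$ be the sum of the positive roots in the span of $\{\alpha_i\}_{i\in I}$. It vanishes on $v$, while $2\rho-2\rho_I$ vanishes on $\alpha_i^\vee$ for $i\in I$. Hence
\begin{equation}\label{eq:rho}
\langle2\rho,v\rangle=\langle2\rho-2\rho_I,\hat h\rangle=\sum_{j\notin I}k_j\big(2-\langle2\rho_I,\alpha_j^\vee\rangle\big).
\end{equation}
This is positive, since $v$ is a nonzero dominant element of the span of the coroots. Each factor in parentheses is at least $2$, with equality only when $j$ is not adjacent to $I$. On the other hand, Steps 1 and 2 give $\langle2\rho,v\rangle\le c(v)-m+2\le2$. We conclude that $c(v)=m$ and that exactly one index $j\notin I$ contributes to \eqref{eq:rho}. This index has $k_j=1$ and is not adjacent to $I$.

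A neighbor $l$ of $j$ would lie outside $I$ and so have $k_l=0$. That would give $\alpha_l(\hat h)<0$. So $j$ is an isolated node, and it defines an ideal $\fg_1\cong\mathfrak{sl}_2$ of $\Lie\hat G$. The component of $\hat h$ in this ideal is $h_1=\alpha_j^\vee$. The difference $\hat h-h_1$ lies in the span of $\{\alpha_i^\vee\}_{i\in I}$, so averaging over $W_I$ gives $v=h_1$. Since $c(h_1)=m>0$, the ideal $\fg_1$ acts nontrivially on $\N$, and hence lies in $\fg$.

Write $\fg=\fg_1\oplus\fg_2$ and $h=h_1+h_2$. The reflection $s_j$ permutes the weights and takes $h$ to $-h_1+h_2$. Therefore
\[\sum_\chi|\chi(h_1)|=2m=\sum_\chi\frac{|\chi(h_1+h_2)|+|\chi(-h_1+h_2)|}2=\sum_\chi\max\big(|\chi(h_1)|,|\chi(h_2)|\big).\]
So $|\chi(h_2)|\le|\chi(h_1)|$ for every $\chi$, which is (C2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:pairs}}
We have $H^\fa=T_H$. For a hyperplane $\fs$, the group $H^\fs$ is $T_H$ unless $\fs=\ker\beta$ for a root $\beta$. In that case it has semisimple rank one, and the Lie algebra of its center is contained in $\fs$. So Propositions \ref{prop:A}, \ref{prop:B} and \ref{prop:C} apply to the complexes in Proposition \ref{prop:codim}, and they yield (A), (B) and (C) respectively. This proves that (1) and (3) are equivalent. Clearly (1) implies (2).

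Assume (2). After base change to $\fa$ we have an isomorphism $\phi\colon\ker D\to H^A_*(\R_{H,\N})$ of $S$-algebras and of comodules. Put $\theta=\phi\circ\gamma$. Since $\theta$ commutes with $\delta$, we have $\theta(r^\lambda)=s_\lambda r^\lambda$ for some $s_\lambda\in\Frac S$. The elements $s_\lambda^kr^\lambda=\theta^k(r^\lambda)$ lie in a free $S$-module for all $k\ge0$, so $s_\lambda\in S$. By \eqref{eq:product}, $r^\lambda r^{-\lambda}$ is a nonzero element of $S$, so $s_\lambda s_{-\lambda}=1$. Thus $s_\lambda\in\C^\times$.

Every element of $H^A_*(\R_{H,\N})$ is a finite combination of the $r^\lambda$ over $\Frac S$. It is therefore killed by a complex polynomial in $\theta$ with nonzero constant term. Hence $\theta$ is bijective, and $\gamma$ is an isomorphism onto $\ker D$. This is (1). \qed

\section{Consequences for gauge theories}

\subsection{Proof of Corollary \ref{cor:mass}}
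Take $\tilde H=H\times\Gm$ and $\tilde G=G\times\Gm$, with $\Gm$ acting on $\N$ by scalars. Then $\tM(G)=\M(G)\times\mathbb A^1$, and likewise for $H$. So the balanced product of Theorem \ref{thm:pairs} is the one in the corollary.

Every weight of $\N$ takes the value $1$ on the generator of $\Lie\Gm\subseteq\fa$, and every root vanishes on it. Hence $\N^\fa=0$ and $\N^{\ker\beta}=0$, which gives (A) and (C1). All weights which vanish on a given hyperplane of $\fa$ have proportional, and therefore equal, restrictions to $\fa$. This gives (B). \qed

\subsection{Proof of Corollary \ref{cor:quiver}}
Every root of $G$ restricts to a root of $H$. So $G^\fa$ is a torus, and so is $G^\fs$ for each hyperplane $\fs$ considered in (B). Thus (A) and (B) hold.

Let $\beta$ be a root of the factor $\GL_{n_i}$ of $H$, so that $n_i\ge2$, and let $\fs=\ker\beta$. The derived algebra of $\fg^\fs$ has one summand $\mathfrak{sl}(\C^2_l)$ for each $l\in\pi^{-1}(i)$. Only loops of $Q$ have weights which restrict to multiples of $\beta$. Up to a summand on which this derived algebra acts trivially, we therefore have
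\[\N^\fs=\bigoplus_{j\to k}\operatorname{Hom}(\C^2_j,\C^2_k),\]
where the sum is over the lifts of the loops at $i$. Each loop contributes $4$ to the sum in (C1). So (C1) holds exactly when there are no loops at $i$.

We test (C2) for $\fg_1=\mathfrak{sl}(\C^2_l)$ on the summand indexed by $j\to k$. If $j=k=l$, then $\chi(h_2)=0$ for all its weights. If exactly one of $j,k$ equals $l$, then $|\chi(h_1)|=|\chi(h_2)|=1$ for all its weights. If neither equals $l$, some weight has $\chi(h_1)=0$ and $\chi(h_2)=2$. So (C2) holds for this $\fg_1$ exactly when $l$ is an endpoint of every lifted loop. Now apply Theorem \ref{thm:main}. \qed

\subsection{Fission and direct sums}

\begin{Corollary}\label{cor:levi}\hfill
\begin{enumerate}
\item Let $H\subseteq G$ contain a maximal torus of $G$. Then \eqref{eq:f} is an isomorphism if and only if every root of $G$ which is proportional to a nonzero weight of $\N$ is a root of $H$.
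\item Let $\vs\colon H\to H\times H$ be the diagonal, and let $\N=\N_1\oplus\N_2$, with the $i$th factor acting on $\N_i$. Then \eqref{eq:f} is an isomorphism if and only if no root of $H$ is proportional both to a nonzero weight of $\N_1$ and to a nonzero weight of $\N_2$.
\end{enumerate}
\end{Corollary}

\begin{proof}
In (1), condition (A) is clear and (C2) holds with $h_2=0$. Condition (B) only concerns $\fs=\ker\alpha$, where $\alpha$ is a root of $G$ but not of $H$. The connected center of $G^\fs$ acts trivially on $\N^\fs$, and $\alpha^\vee$ has weights of both signs on every nontrivial irreducible summand. So (B) says that $\N^\fs$ has no nonzero weight.

In (2), the centralizers in (A) and (B) are tori. For $\fs=\ker\beta$, condition (C2) says that one of $\N_1^\fs$, $\N_2^\fs$ has no nonzero weight, and (C1) implies this.
\end{proof}

Part (1) applies to the fission of a quiver, which is treated for quivers without loops in \cite[Corollary 3.2]{GW}. The formula given there holds exactly when no vertex with a loop is split into two or more vertices of positive dimension.

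\subsection{Examples}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
We use the notation of Lemma \ref{lem:SL2}, now for the group $G=\SL_2$.

(1) The functions on the balanced product are the invariants of the comodule $\sH(G,\C^2)$. By Lemma \ref{lem:SL2}, this comodule algebra is a product of two copies of the regular one. So the invariants are $\C\times\C$.

(2) For $H=T$ condition (A) holds, so \eqref{eq:complex} is exact over $\C(w)$ by Propositions \ref{prop:codim} and \ref{prop:A}. For any $\N$, it follows that
\begin{equation}\label{eq:sat}
\C[\B(\vs,\N)]\cong\bigoplus_{n\in\mathbb Z}\Big(\C(w)\,r^{n\beta^\vee}\cap H^T_*(\R_{G,\N})\Big).
\end{equation}
For $\N=\C^2$ the $n$th summand contains the unit $E^n$, so it equals $\C[w]E^n$. Hence $\B(\vs,\N)=\Spec\C[w,E^{\pm1}]$. By \eqref{eq:product}, $\M(T,\N)$ is the cone $r^{\beta^\vee}r^{-\beta^\vee}=-w^2$.

(3) By \cite[Proposition 6.14]{BFN}, abelianization identifies $\C[\M(G,\mathfrak{sl}_2)]$ with the invariants of $(w,X)\mapsto(-w,X^{-1})$ in $\C[w,X^{\pm1}]$, where $X^n\in\C(w)\,r^{n\beta^\vee}$. So \eqref{eq:basechange} gives
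\[H^T_*(\R_{G,\mathfrak{sl}_2})=\C[X+X^{-1}]+w\,\C[w,X^{\pm1}].\]
By \eqref{eq:sat}, the ring of functions on the balanced product is $\C+\mathfrak m$ with $\mathfrak m=w\,\C[w,X^{\pm1}]$. Since $\mathfrak m/\mathfrak m^2$ is infinite-dimensional, this ring is not noetherian.
\end{proof}

Neither alternative in (C) can be omitted. The identity map of $\SL_2$ with $\N=\mathfrak{sl}_2$ satisfies (C2) but not (C1). For the standard embedding $\SL_2\subset\SL_3$ and $\N=(\C^3)^{\oplus k}$, conditions (A) and (B) hold and (C2) fails. So in this case \eqref{eq:f} is an isomorphism exactly when $k\le1$.

\appendix
\section{The criterion in $K$-theory}\label{app:K}

Assume that $H$ and $G$ have simply connected derived subgroups. Let $\M^K(G,\N)$ be the spectrum of the complexified equivariant $K$-theory of $\R_{G,\N}$. Formula \eqref{eq:product} holds there with $1-\chi^{-1}$ in place of each factor $\chi$ (see \cite[Remark 3.9]{BFN} and \cite{T}). So the pushforwards of Section \ref{sec:morphism} define a morphism
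\[f^K\colon\M^K(H,0)\times^{\M^K(G,0)}_{G/\!/G}\M^K(G,\N)\longrightarrow\M^K(H,\N).\]
Call $\mathsf s\subset T_H$ a \emph{wall} if it is a connected component of the kernel of a nontrivial character. Let $G^{\mathsf s}$ and $\N^{\mathsf s}$ be the centralizer and the fixed subspace of a general element of $\mathsf s$.

\begin{Theorem}
The morphism $f^K$ is an isomorphism if and only if (A) holds and, for every wall $\mathsf s$, the pair $(G^{\mathsf s},\N^{\mathsf s})$ satisfies the conclusion of (B) when no root of $H$ is trivial on $\mathsf s$, and the conclusion of (C) when a root $\beta$ is trivial on $\mathsf s$.
\end{Theorem}

\begin{proof}
Under our assumption, $\C[T_G]$ is free over $\C[G]^G$, and $T_G$-equivariant $K$-theory is the base change of $G$-equivariant $K$-theory \cite{St,M}. The same is true for $H$. The affine paving again gives freeness, compatibility with change of torus, and the K\"unneth formula. So $f^K$ is an isomorphism if and only if the analogue of \eqref{eq:complex} in $T_H$-equivariant $K$-theory is exact. This is a complex of countably generated free modules over the factorial ring $\C[T_H]$.

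We compute its fiber at $x\in T_H$. The centralizers $H^x$ and $G^x$ are connected, by our assumption. In the proof of Lemma \ref{lem:fiber}, let $Z$ be the closure of the group generated by $x$, and use Thomason's localization theorem \cite{Th}. This identifies the fiber with the complex formed from the nonequivariant $K$-theory of the spaces attached to $\vs^x\colon H^x\to G^x$ and $\N^x$. The Riemann--Roch map to homology commutes with proper pushforward and with pullback along trivial vector bundles \cite[Theorem 18.3]{F}, and it is an isomorphism for varieties paved by affine spaces. Hence the fiber is $\sC(\vs^x,\N^x)$.

The argument of Proposition \ref{prop:codim} now applies over $\C[T_H]$. An irreducible hypersurface is either a wall, or lies in the kernel of no nontrivial character. A character which is trivial on a wall is also trivial on the subtorus of which that wall is a coset, so the hypothesis of Proposition \ref{prop:C} on the connected center holds. Propositions \ref{prop:A}, \ref{prop:B} and \ref{prop:C} then give the stated conditions.
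\end{proof}

\end{document}
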